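\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Ergodicity of the frontier by comparison with the wave]
{A short proof of the ergodic theorem \\ for the frontier of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, conjectured by Lalley and Sellke and due to Arguin, Bovier
and Kistler, that the time-averaged distribution of the maximum of branching Brownian motion
converges almost surely to a randomly shifted Gumbel law.
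We center the maximum at a quantile and bound its conditional law, from one side only, by the
product martingale of the traveling wave.
The argument needs no localization of extremal paths, no two-particle computation, and no sharp
estimate on the tail of the maximum at finite times.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Branching Brownian motion (BBM) is a basic model for the extremes of log-correlated fields and for
the propagation of reaction-diffusion fronts. One particle starts from the origin and moves as a
standard Brownian motion. At rate one it is replaced by $k$ particles, where $k$ has a law $(p_k)$
with
\[
\sum_{k\geq 1}p_k=1,\qquad \sum_{k\geq 1}kp_k=2,\qquad \sum_{k\geq1}k^2p_k<\infty .
\]
The new particles start from the position of their parent and follow the same rule independently.
We write $x_1(t),\dots,x_{n(t)}(t)$ for the positions at time $t$, and $(\F_t)$ for the filtration
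of the process.

By McKean \cite{mckean}, the function $u(t,x)=\PP[\max_{k\leq n(t)}x_k(t)\leq x]$ solves the
Kolmogorov--Petrovsky--Piscounov (KPP) equation
\begin{equation}\label{kpp}
\partial_t u=\tfrac12\partial_x^2u+f(u),\qquad u(0,x)=\1\{x\geq0\},\qquad
f(u)=\sum_{k\geq1}p_ku^k-u .
\end{equation}
Bramson \cite{bramson,bramson_memoir} proved that, for every $x\in\R$,
\begin{equation}\label{bramson}
\lim_{t\to\infty}u(t,m(t)+x)=\omega(x),\qquad m(t)=\sqrt2\,t-\frac{3}{2\sqrt2}\ln t .
\end{equation}
The limit is a traveling wave: for some constant $C>0$,
\begin{equation}\label{wave}
\tfrac12\omega''+\sqrt2\,\omega'+f(\omega)=0,\qquad
1-\omega(x)\sim Cxe^{-\sqrt2x}\quad\text{as }x\to+\infty .
\end{equation}

The wave has a probabilistic description in terms of the additive and derivative martingales,
\[
Y(t)=\sum_{k\leq n(t)}e^{-\sqrt2y_k(t)},\qquad
Z(t)=\sum_{k\leq n(t)}y_k(t)e^{-\sqrt2y_k(t)},\qquad y_k(t)=\sqrt2\,t-x_k(t).
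\]
Lalley and Sellke \cite{lalley_sellke} showed that $Y(t)\to0$ and $Z(t)\to Z\in(0,\infty)$ almost
surely, and that
\begin{equation}\label{ls}
\omega(x)=\E[G(x)],\qquad\text{where}\quad G(x)=\exp\big(-CZe^{-\sqrt2x}\big).
\end{equation}
(See \cite{kyprianou} for general offspring laws.) These classical facts are the only results on
the long-time behavior of BBM that we use.

Our subject is the fraction of time that the recentered maximum spends below a given level,
\[
F_T(x)=\frac1T\int_0^T\1\{M(t)\leq x\}\,dt,\qquad M(t)=\max_{k\leq n(t)}x_k(t)-m(t).
\]

\begin{theorem}[Ergodic theorem]\label{thm:main}
Almost surely, for all $x\in\R$,
\begin{equation}\label{goal}
\lim_{T\to\infty}F_T(x)=\exp\big(-CZe^{-\sqrt2x}\big).
\end{equation}
\end{theorem}

This was conjectured in \cite{lalley_sellke} and is due to Arguin, Bovier and Kistler
\cite{abk_ergodic}. They condition on an early time and identify the limit of the conditional law
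through a sharp estimate on $\PP[M(t)>y]$, with $y$ growing with $t$. They then decorrelate the
maxima at distant times by confining extremal paths to tubes, as in \cite{abk_genealogy}, and by
counting pairs of such paths. The result was later extended to the extremal process
\cite{abk_extremal} and to BBM with absorption \cite{yang}.

The simplest earlier proof that we know is that of Flath \cite{flath}, written for binary
branching, who also addresses a gap in the localization argument of \cite{abk_ergodic}. It takes the
convergence of the conditional law from \cite{abk_ergodic}. For the decorrelation, it shows by path
localization and Brownian bridge estimates that extremal particles at distant times have branched
early, and then applies the van den Berg--Kesten--Reimer inequality. Flath also treats unbounded
functions of $M(t)$, which we do not consider.

We keep from \cite{abk_ergodic} the idea of conditioning on an early time, but both halves of the
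proof are different. The sharp tail estimate and the study of extremal paths are replaced by a
single inequality: ahead of the front, $u$ lies above the wave. This inequality goes back to
Kolmogorov, Petrovsky and Piscounov \cite{kpp} and to McKean \cite{mckean}, and it has been applied
to extremal particles in \cite{abbs}. What is new here is the way it is used. It is proved below,
as are the two other elementary lemmas that we need.

\section{Outline of the proof}\label{sec:outline}

The random limit in \eqref{goal} is approximated by the product martingale of
\cite{lalley_sellke},
\begin{equation}\label{V}
V_t(x)=\prod_{k\leq n(t)}\omega\big(x+y_k(t)\big)=\E[G(x)\mid\F_t].
\end{equation}
To check the second equality, split $Z(t+s)$ according to the ancestors at time $t$ and let
$s\to\infty$. Since the additive martingales of the subtrees vanish, this gives
$Z=\sum_{k\leq n(t)}e^{-\sqrt2y_k(t)}Z_k$, where the $Z_k$ are independent copies of $Z$ given
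$\F_t$. Now apply \eqref{ls}. In particular $\E[V_t(x)]=\omega(x)$, and $V_t(x)\to G(x)$ almost
surely. We also note from \eqref{ls} that $\omega'=\sqrt2\,\E[G\ln(1/G)]$ is continuous and takes
values in $(0,1)$.

Fix $x\in\R$. For $t>0$ the distribution function $u(t,\cdot)$ is continuous and strictly
increasing, so we can define a quantile $\mu(t)=\mu_x(t)$, continuous in $t$, and an event $A_t$ by
\[
u(t,\mu(t))=\omega(x),\qquad A_t=\Big\{\max_{k\leq n(t)}x_k(t)\leq\mu(t)\Big\}.
\]
By \eqref{bramson} and the strict monotonicity of $\omega$,
\begin{equation}\label{quantile}
\mu_x(t)=m(t)+x+o(1)\qquad\text{as }t\to\infty .
\end{equation}
We work with $A_t$ rather than $\{M(t)\leq x\}$ because $\PP[A_t]$ is \emph{exactly} $\omega(x)$.

Throughout the paper,
\[
R=T^{5/6}.
\]
The letter $K$ denotes a finite constant that may change from line to line, and ``$T$ large'' means
that $T$ exceeds a deterministic threshold. Both depend only on $x$ and $(p_k)$. Theorem
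\ref{thm:main} rests on the following two estimates.

\begin{theorem}[Convergence of the conditional maximum]\label{thm:cond}
For $T$ large,
\[
\frac1T\int_{2R}^T\E\Big[\big|\PP[A_t\mid\F_R]-V_R(x)\big|\Big]\,dt\leq KT^{-1/6}\ln T .
\]
\end{theorem}

\begin{theorem}[Law of large numbers]\label{thm:lln}
For $T$ large,
\[
\E\bigg[\Big(\frac1T\int_{2R}^T\big(\1_{A_t}-\PP[A_t\mid\F_R]\big)\,dt\Big)^2\bigg]
\leq KT^{-1/6}\ln T .
\]
\end{theorem}

Theorem \ref{thm:cond} is proved in Section \ref{sec:cond}. The two random variables in it have the
same mean, and one of them nearly dominates the other, so they must be close.

Theorem \ref{thm:lln} is proved in Sections \ref{sec:lln} and \ref{sec:var} by conditioning a second
time, at $t-R$. The last $R$ units of time contribute martingale differences, which average out. To
see why the period from $R$ to $t-R$ contributes little, recall that a particle lagging by $y$ has
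an effect of order $ye^{-\sqrt2y}$ on the mean. Its effect on the variance turns out to carry no
factor $y$. Thus the mean is governed by $Z(R)$, whereas the variance is governed by $Y(R)$, which
tends to zero.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $S_T=T^{-1}\int_0^T\1_{A_t}\,dt$. The interval $[0,2R]$ has relative length $2T^{-1/6}$, so
Theorems \ref{thm:cond} and \ref{thm:lln} give
\begin{equation}\label{rate}
\E\big[|S_T-V_R(x)|\big]\leq KT^{-1/12}\sqrt{\ln T}.
\end{equation}
This is summable along $T_n=n^{13}$. Since $V_R(x)\to G(x)$, we get $S_{T_n}\to G(x)$ almost surely.
For $T_n\leq T\leq T_{n+1}$ we have $|S_T-S_{T_n}|\leq(T_{n+1}-T_n)/T_n\to0$. Hence $S_T\to G(x)$
almost surely.

Work on the event of probability one where this holds at every rational level. Let $x\in\R$, and
take rationals $x'<x<x''$. By \eqref{quantile}, $\mu_{x'}(t)\leq m(t)+x\leq\mu_{x''}(t)$ for all
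large $t$. Therefore
\[
G(x')\leq\liminf_{T\to\infty}F_T(x)\leq\limsup_{T\to\infty}F_T(x)\leq G(x''),
\]
and \eqref{goal} follows from the continuity of $G$.
\end{proof}

\section{Convergence of the conditional maximum}\label{sec:cond}

Denote the lag of the quantile by $\ell(t)=\sqrt2\,t-\mu(t)$. By \eqref{quantile},
\begin{equation}\label{lag}
\ell(t)=\frac{3}{2\sqrt2}\ln t-x+o(1).
\end{equation}
For $0<s<t$, the branching property gives $\PP[A_t\mid\F_s]=\prod_ku(t-s,\mu(t)-x_k(s))$, that is,
\begin{equation}\label{product}
\PP[A_t\mid\F_s]=\prod_{k\leq n(s)}u\Big(t-s,\ \mu(t-s)+y_k(s)-\big(\ell(t)-\ell(t-s)\big)\Big).
\end{equation}
We always use this version of the conditional probability, which is jointly measurable. Its factors
are compared with those of \eqref{V} through the classical lemma mentioned in the introduction. We
prove it with the path-switching argument of Karlin and McGregor \cite{karlin_mcgregor}.

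\begin{lemma}[\cite{kpp,mckean}]\label{lem:steep}
For all $t>0$ and $y\geq0$,
\[
u(t,\mu(t)+y)\geq\omega(x+y).
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $v(s,z)=u(s,z)-\omega(z-\sqrt2\,s+x+\ell(t))$. Then $v(t,\mu(t))=0$, and we must
show that $v(t,z)\geq0$ for $z>\mu(t)$. Both terms in $v$ solve the KPP equation, and $|f'|\leq1$ on
$[0,1]$. Hence $\partial_sv=\frac12\partial_z^2v+qv$ for some function $q(s,z)$ with $|q|\leq1$.
Moreover $v(0,z)$ is negative for $z<0$ and positive for $z>0$. By the Feynman--Kac formula,
$v(t,z)=v_+(z)-v_-(z)$, where
\[
v_\pm(z)=\E_z\big[W(B);\ \pm B_t>0\big]>0,\qquad
W(B)=|v(0,B_t)|\exp\Big(\int_0^tq(t-s,B_s)\,ds\Big),
\]
and $B$ is a Brownian motion started at $z$.

Let $B$ and $B'$ be independent Brownian motions started at $z<z'$. On the event $\{B_t>0>B'_t\}$
they meet before time $t$. Exchanging the two paths after their first meeting preserves their joint
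law, by the strong Markov property, and leaves the product $W(B)W(B')$ unchanged. It maps this event
into $\{B_t<0<B'_t\}$. Consequently
\[
v_+(z)\,v_-(z')\leq v_-(z)\,v_+(z').
\]
At $z=\mu(t)$ we have $v_+(z)=v_-(z)$, and so $v_-(z')\leq v_+(z')$.
\end{proof}

We also need a rate for the decay of $Y(t)$. Much finer results are known, see \cite{aidekon_shi},
but the standard truncation below is enough.

\begin{lemma}\label{lem:Y}
For $t\geq3$, we have $\E[1\wedge Y(t)]\leq2t^{-1/2}\ln t$.
\end{lemma}

\begin{proof}
Let $b=\ln t$. If $y_k(s)\leq-b$ for some $s\leq t$ and $k\leq n(s)$, then $Y(s)\geq e^{\sqrt2b}$.
As $Y$ is a positive martingale of mean one, this has probability at most $e^{-\sqrt2b}\leq t^{-1}$.
Otherwise, $Y(t)$ is equal to its restriction to the particles whose ancestral $y$-path stays above
$-b$. By the many-to-one formula and Girsanov's theorem, the restricted sum has expectation
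\[
\PP_0\Big[\min_{s\leq t}B_s>-b\Big]=\PP_0\big[|B_t|<b\big]\leq bt^{-1/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
For $2R\leq t\leq T$ let $\delta_t=\ell(t)-\ell(t-R)$. Since $\frac{3}{2\sqrt2}\ln2<1$, we see from
\eqref{lag} that $|\delta_t|\leq1$ for all these $t$ when $T$ is large. Let
$H=\{\min_ky_k(R)<1\}$. On $H$ we have $Y(R)\geq e^{-\sqrt2}$, so Lemma \ref{lem:Y} gives
$\PP[H]\leq KR^{-1/2}\ln R$. Off $H$, Lemma \ref{lem:steep} applies to every factor of
\eqref{product} with $s=R$. Therefore
\[
N_t:=\PP[A_t\mid\F_R]-V_R(x-\delta_t)+\1_H\geq0 .
\]
Taking expectations,
\begin{equation}\label{mean}
0\leq\E[N_t]=\omega(x)-\omega(x-\delta_t)+\PP[H].
\end{equation}

We draw two conclusions from this. First, $V_R(\cdot)$ is increasing, so that
\[
\E\big[|V_R(x)-V_R(x-\delta_t)|\big]=|\omega(x)-\omega(x-\delta_t)|\leq|\delta_t| .
\]
Together with \eqref{mean} and the triangle inequality, this yields
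\begin{equation}\label{L1}
\E\Big[\big|\PP[A_t\mid\F_R]-V_R(x)\big|\Big]\leq\E[N_t]+\PP[H]+|\delta_t|
\leq2|\delta_t|+2\PP[H].
\end{equation}
Second, $\omega'$ is bounded away from zero on $[x,x+1]$, so \eqref{mean} forces
$\delta_t\geq-K\PP[H]$. Hence $|\delta_t|\leq\delta_t+K\PP[H]$.

It remains to integrate $\delta_t$, and this integral telescopes:
\[
\int_{2R}^T\delta_t\,dt=\int_{T-R}^T\ell(t)\,dt-\int_R^{2R}\ell(t)\,dt\leq KR\ln T,
\]
by \eqref{lag}. The time average of \eqref{L1} is thus at most $K(R/T+R^{-1/2})\ln T$, which proves
the theorem.
\end{proof}

\section{The law of large numbers}\label{sec:lln}

The key estimate says that the evolution between times $R$ and $t-R$ hardly changes the conditional
probability of $A_t$.

\begin{proposition}\label{prop:var}
For $T$ large and all $t\in[2R,T]$,
\[
\E\Big[\big(\PP[A_t\mid\F_{t-R}]-\PP[A_t\mid\F_R]\big)^2\Big]\leq KT^{-1/6}\ln T .
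\]
\end{proposition}

We prove it in the next section, after deducing the law of large numbers.

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Write $\1_{A_t}-\PP[A_t\mid\F_R]=D_t+D'_t$, where
\[
D_t=\1_{A_t}-\PP[A_t\mid\F_{t-R}],\qquad D'_t=\PP[A_t\mid\F_{t-R}]-\PP[A_t\mid\F_R].
\]
If $s\leq t-R$, then $D_s$ is $\F_{t-R}$-measurable, and so $\E[D_sD_t]=0$. Since $|D_t|\leq1$,
\[
\E\bigg[\Big(\frac1T\int_{2R}^TD_t\,dt\Big)^2\bigg]\leq\frac{2R}{T}=2T^{-1/6}.
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:var}, the same expression with $D'_t$ in
place of $D_t$ is at most $KT^{-1/6}\ln T$.
\end{proof}

\section{Uniform bounds for the variance}\label{sec:var}

By \eqref{wave}, the mean of $1-V_t(z)$ is of order $ze^{-\sqrt2z}$ for large $z$. Its second moment
does not have the factor $z$. This reflects the known fact that $\PP[Z>r]$ is of order $1/r$, see
\cite{bbs}, but it can be read off directly from the equation of the wave.

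\begin{lemma}\label{lem:second}
For all $t\geq0$ and $z\in\R$, we have $\E[(1-V_t(z))^2]\leq Ce^{-\sqrt2z}$.
\end{lemma}

\begin{proof}
Let $g(z)=e^{\sqrt2z}(1-\omega(z))$. By \eqref{wave}, and by Jensen's inequality for the law
$(p_k)$,
\[
g''=2e^{\sqrt2z}\Big(\sum_{k\geq1}p_k\omega^k-2\omega+1\Big)\geq2e^{\sqrt2z}(1-\omega)^2\geq0 .
\]
So $g$ is convex. As $g(z)/z\to C$ at $+\infty$, it follows that $g'\leq C$ everywhere. Let
$h=(\ln2)/\sqrt2<1/2$, so that $G(z)^2=G(z-h)$. By \eqref{V} and Jensen's inequality,
\begin{align*}
\E[(1-V_t(z))^2]\leq\E[(1-G(z))^2]&=1-2\omega(z)+\omega(z-h)\\
&=2e^{-\sqrt2z}\big(g(z)-g(z-h)\big)\leq Ce^{-\sqrt2z}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $\Delta=\ell(t)-\ell(R)$. By \eqref{lag},
\begin{equation}\label{Delta}
e^{\sqrt2\Delta}\leq K(T/R)^{3/2}=KT^{1/4}.
\end{equation}
Apply \eqref{product} with $s=t-R$, and group the factors according to their ancestor at time $R$.
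This gives
\[
\PP[A_t\mid\F_{t-R}]=\prod_{k\leq n(R)}\xi_k,
\]
where, given $\F_R$, the $\xi_k$ are independent and take values in $[0,1]$. The conditional law of
$\xi_k$ is the law of
\[
\xi(a)=\prod_{j\leq n(\tau)}u\big(R,\mu(R)+a+y_j(\tau)\big),\qquad\tau=t-2R,
\]
with the parameter $a$ set to $y_k(R)-\Delta$.

Fix any $a\in\R$. If all the numbers $a+y_j(\tau)$ are nonnegative, then
$\xi(a)\geq V_\tau(x+a)$ by Lemma \ref{lem:steep}. If one of them is negative, then
$e^{-\sqrt2a}Y(\tau)\geq1$. In both cases,
\[
(1-\xi(a))^2\leq(1-V_\tau(x+a))^2+e^{-\sqrt2a}Y(\tau).
\]
By Lemma \ref{lem:second} and $\E[Y(\tau)]=1$, we obtain
\begin{equation}\label{one_tree}
\Var(\xi(a))\leq\E[(1-\xi(a))^2]\leq Ke^{-\sqrt2a}.
\end{equation}

The variance of a product of independent $[0,1]$-valued variables is at most the sum of their
variances. This special case of the Efron--Stein inequality follows by applying
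$\prod\alpha_k-\prod\beta_k\leq\sum(\alpha_k-\beta_k)$, valid for $0\leq\beta_k\leq\alpha_k\leq1$,
to the second moments and the squared means. Hence, by \eqref{one_tree} and \eqref{Delta},
\[
\Var\big(\PP[A_t\mid\F_{t-R}]\,\big|\,\F_R\big)
\leq K\sum_{k\leq n(R)}e^{-\sqrt2(y_k(R)-\Delta)}\leq KT^{1/4}\,Y(R).
\]
The left side is also at most one, so it is at most $KT^{1/4}(1\wedge Y(R))$. Its expectation is the
quantity to be estimated. By Lemma \ref{lem:Y}, this expectation is at most
\[
KT^{1/4}R^{-1/2}\ln R\leq KT^{-1/6}\ln T .\qedhere
\]
\end{proof}

\end{document}
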